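\documentclass[preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Smooth Gravastars of Arbitrary Redshift in a Non-minimally Coupled Gravity with Electromagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study gravastars made of a charged fluid with $p=-\rho\le0$ in $Y(R)F^2$ gravity, using the full fourth order field equations. For a class of fixed couplings, such as $Y=(\ell^2R+e^{-\ell^2R})^{-2}$, we determine exactly which Reissner-Nordstr\"om exteriors belong to a smooth gravastar without horizon or thin shell. A horizonless exterior with mass $M$, charge $Q$ and surface radius $r_b$ occurs if and only if $Q\neq0$ and $3Mr_b>2Q^2$. Thus, in a single theory, the surface redshift takes every positive value at every mass and every charge $0<|Q|\le M$. Couplings with $R\,dY/dR\ge0$, which include Einstein-Maxwell theory, allow only $|Q|>M$. The solutions come from an existence proof rather than in closed form, and their stability is not claimed.
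\end{abstract}

\maketitle

\section{Introduction}

The horizon and the singularity of a black hole have motivated the search for regular objects with nearly the same exterior. The gravastar of Mazur and Mottola \cite{Mazur} is the best known example. It has a dark energy interior with $p=-\rho$, which ends in a shell just outside the would-be horizon. The shell was idealized as a surface layer in \cite{Visser} and replaced by a continuous anisotropic fluid in \cite{Cattoen,DeBenedictis}.

An electric field can supply the anisotropy. In Einstein-Maxwell theory, charged gravastars with a $\delta$-shell reach unbounded redshift near extremality \cite{Horvat}. The charged $p=-\rho$ spheres of \cite{Lemos,Ponce} are either overcharged or hidden behind horizons, and Ponce de Leon \cite{Ponce} derived for such spheres the bound $3Mr_b\ge2Q^2$. Beyond Einstein-Maxwell theory, large redshifts were obtained with two scalar fields whose Lagrangian is reconstructed from the metric \cite{Nojiri}, and with a curvature-fluid coupling and a thin shell \cite{Debnath}.

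The non-minimal $Y(R)F^2$ theory has exact solutions describing stars \cite{Sert2017,Sert2018} and black holes \cite{Dereli,Sert2026}. These are found under the constraint that $(dY/dR)F_{\mu\nu}F^{\mu\nu}$ is constant. With this constraint Sert and Adak \cite{SertAdak} gave two gravastar families, one with redshift $z=4$ and one with a range of redshifts. In their construction the function $Y$ depends on the star and is replaced by $Y=1$ outside it. The metric is continuous at the surface, but in general its derivative is not. It therefore remained open whether one theory of this type has smooth gravastars that resemble a black hole of small charge.

In this study we drop the constraint and answer this question. For every coupling, a gravastar must have $Q\ne0$ and $3Mr_b>2Q^2$. Our main result is that, for an explicit class of couplings, these conditions are also sufficient. The proof treats the charge profile as a control and averages over rapid oscillations of the curvature. Such averaging is familiar from high-frequency backreaction \cite{Burnett,Saito}. The use of closures of reachable sets, and the passage from approximate to exact reachability, are standard ideas of control theory \cite{Aubin,Agrachev}.

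\section{A Non-minimal Model for the Gravastars}

We use the Lagrangian of \cite{SertAdak},
\begin{equation}
L=\frac{1}{2\kappa^2}R*1-Y(R)F\wedge*F+2A\wedge J+L_{mat}+\lambda_a\wedge T^a ,
\end{equation}
where $\lambda_a$ sets the torsion to zero and $L_{mat}$ describes a perfect fluid with $p=-\rho$. We put $\kappa=1$. A subscript $R$ denotes $d/dR$. The same smooth positive function $Y$ is used in the whole space-time, with $Y(0)=1$ and $Y_R(0)=0$, so that the Reissner-Nordstr\"om metric is a solution. We define
\begin{equation}
W=\frac1Y,\qquad n(R)=\frac{RW_R}{W},\qquad \Phi=1-Y_RF_{\mu\nu}F^{\mu\nu}. \label{Phi}
\end{equation}
In components, the gravitational field equation of \cite{SertAdak} is
\begin{equation}
\Phi R_{\mu\nu}-\tfrac12Rg_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi+g_{\mu\nu}\Box\Phi=T^{em}_{\mu\nu}-\rho g_{\mu\nu}, \label{gfe}
\end{equation}
with $T^{em}_{\mu\nu}=2Y(F_{\mu\alpha}F_\nu{}^\alpha-\frac14g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta})$. As there, the Maxwell equation $d(*YF)=J$ determines the charge density. The constraint of \cite{SertAdak} reads $\Phi=1+k$ with constant $k$, and we do not impose it.

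We require $\Phi>0$, which means a positive effective gravitational constant. The usual conformal transformation \cite{Maeda}, $\hat g=\Phi g$ with $\psi=\ln\Phi$, turns (\ref{gfe}) into
\begin{align}
\hat G_{\mu\nu}&=\tfrac32\left[\partial_\mu\psi\,\partial_\nu\psi-\tfrac12\hat g_{\mu\nu}\hat g^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta\psi\right]+\Phi^{-1}T^{em}_{\mu\nu}-V\hat g_{\mu\nu}, \label{ein}\\
V&=\Phi^{-2}\left[\rho+\tfrac12(\Phi-1)R\right]. \label{V}
\end{align}
The Ricci scalar of $g$ is $\Phi[\hat R+3\hat\Box\psi-\frac32\hat g^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta\psi]$. The trace of (\ref{ein}) then gives
\begin{equation}
R=\Phi\,(3\hat\Box\psi+4V). \label{ricci}
\end{equation}
Conversely, suppose that $R$ is treated as an independent function and that (\ref{Phi}) and (\ref{ein})--(\ref{ricci}) hold. Then $R$ is the Ricci scalar of $g$, and (\ref{gfe}) holds.

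\section{SPHERICALLY SYMMETRIC SOLUTIONS}

We take a radial electric field $E$ and the static line element
\begin{equation}
\Phi\,ds^2=-N^2(l)\,dt^2+dl^2+r^2(l)\,d\Omega^2 .
\end{equation}
The physical areal radius is $r/\sqrt\Phi$, so the enclosed charge is $q=YEr^2/\Phi$. With a dot for $d/dl$, let
\begin{equation}
B=\dot r,\qquad S=\frac1N\frac{d(rN)}{dl},\qquad v=\dot\psi,\qquad K=\tfrac34v^2,\qquad U=\frac{q^2W}{r^4}.
\end{equation}
The source in (\ref{ein}) has density $K+U+V$, radial pressure $P=K-U-V$ and tangential pressure $-K+U-V$. The field equations are therefore equivalent to
\begin{align}
r^2P&=2SB-B^2-1,\qquad V=K-P-U, \label{P}\\
r\dot B&=B(S-B)-r^2K, \label{B}\\
r\dot S&=1-S^2-2r^2V, \label{S}\\
\dot v&=-\frac{S+B}{r}\,v+\frac13\left(\frac R\Phi-4V\right), \label{v}\\
\frac{1-\Phi}{\Phi^2}&=\frac{2q^2W_R}{r^4}, \label{alg}\\
\Phi^{-2}\rho&=V+nU=K-P+(n-1)U . \label{rho}
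\end{align}
The lapse follows from $\dot N/N=(S-B)/r$. The Bianchi identity gives the equilibrium condition
\begin{equation}
\dot\rho=-\frac{\Phi^2W}{r^4}\,\frac{d(q^2)}{dl}. \label{cons}
\end{equation}

By a \emph{gravastar with exterior} $(M,Q,r_b)$ we mean a smooth solution on $\mathbb R\times\mathbb R^3$ with $N>0$, $\Phi>0$, $\rho\ge0$ and $\rho\not\equiv0$, which is Reissner-Nordstr\"om for $r\ge r_b$. In that region $\rho=\psi=0$, $q=Q$ and
\begin{equation}
N^2=B^2=h(r)\equiv1-\frac{2M}r+\frac{Q^2}{r^2},\qquad S=\frac{1-M/r}{\sqrt h},\qquad P=-\frac{Q^2}{r^4}. \label{RN}
\end{equation}
In particular the exterior is \emph{horizonless}: $h>0$ for all $r\ge r_b$. The surface redshift is $z=h(r_b)^{-1/2}-1$. At the center $l=0$ we have $r=0$ and $B=S=1$. Smoothness includes all junction conditions.

\subsection{Restrictions on the mass and the charge}

Let $H=\rho+\Phi^2U$. Equation (\ref{cons}) gives
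\begin{equation}
\dot H=\Phi^2U\,\frac{d}{dl}\ln\frac{\Phi^2W}{r^4}.
\end{equation}
Since $0\le\Phi^2U\le H$, we have $|\dot H|\le \mathrm{const}\cdot H$ on each compact interval in $l>0$. If $Q=0$, then $H$ vanishes outside the star and hence everywhere. Thus $Q\ne0$.

Next, (\ref{P})--(\ref{S}) imply
\begin{equation}
\frac{d}{dl}\frac BN=-\frac{rK}{N},\qquad \frac d{dl}\left[rN(S-2B)\right]=N(2r^2U-1).
\end{equation}
The first identity gives $B\ge N$, since $B=N$ outside. We integrate the second from the center to the surface and use $r_b=\int B\,dl$. This yields
\begin{equation}
3M-\frac{2Q^2}{r_b}=\int\left(B-N+2r^2NU\right)dl>0 .
\end{equation}

Finally, suppose that $RY_R\ge0$ throughout the star. Then $n\le0$, and (\ref{rho}) gives $V\ge\rho/\Phi^2\ge0$. By (\ref{S}), $S$ decreases wherever $S>1$, so $S\le1$ everywhere. At a point with $l>0$ and $\rho>0$ we must have $S<1$, since otherwise $S>1$ just before that point. The inequality $r\dot S\le(1+S)(1-S)$ keeps $S<1$ from there on. At large radius this means $(1-M/r)^2<h$, that is, $M^2<Q^2$. We have shown the following.

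\medskip
\noindent\textbf{Result 1.} \emph{For any coupling, a gravastar satisfies}
\begin{equation}
Q\ne0,\qquad 3Mr_b>2Q^2 . \label{cond}
\end{equation}
\emph{If $RY_R\ge0$ in the star, then also $|Q|>M$.}
\medskip

It is useful to compare this with the two solutions of \cite{SertAdak}. At their surface $\Phi$ jumps from $1+k$ to $1$. The radial derivative of $-g_{tt}$ jumps by $-8k/5r_b$ in the first solution and by $-3k\beta/5r_b$ in the second, where $\beta$ is its free parameter. For $k\neq0$ they therefore require a singular layer in (\ref{gfe}). For $k=0$ the first solution has $M=32r_b/25$ and $Q^2=8r_b^2/5$, so its surface lies inside the inner horizon. The second has $M=\beta r_b/2$ and $Q^2=3\beta r_b^2/5$. It is horizonless only for $\beta<12/5$, where $|Q|>M$ and $z<4$.

\subsection{The coupling and the charge profile}

We now prove that (\ref{cond}) is sufficient when
\begin{equation}
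W_{RR}>0,\qquad \lim_{R\to+\infty}n(R)=n_0\in(1,\infty),\qquad \lim_{R\to-\infty}n(R)=\infty . \label{hyp}
\end{equation}
An example with $n_0=2$, for any length $\ell$, is
\begin{equation}
Y(R)=\left(\ell^2R+e^{-\ell^2R}\right)^{-2}. \label{example}
\end{equation}
The coupling stays fixed in all the limits taken below.

Fix $\eta>0$. A \emph{state} is a point $x=(y,\psi,v)$ with $y=(r,S,B)$, $r>0$, $B>0$ and $|\psi|<\eta$. By (\ref{P}), $P$ is a function of $y$ alone. By (\ref{hyp}), $W_R$ is a diffeomorphism of the real line, so (\ref{alg}) determines $R$ smoothly from $x$ and $s=q^2>0$. The field equations thus form a smooth first order system for $x$, in which $s(l)$ is a free function. The density is a function $\rho(x,s)$, and differentiating (\ref{V}) with the help of (\ref{P}) and (\ref{alg}) gives
\begin{equation}
\frac{\partial\rho}{\partial s}=-\frac{\Phi^2W}{r^4}<0 . \label{mono}
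\end{equation}

Let $\mathcal A$ be the set of states reached by smooth solutions that start with an uncharged de Sitter core, have $\rho>0$ everywhere, and have $q>0$ outside the core. Let $\mathcal C$ be the closure of $\mathcal A$ in the space of states. We call a trajectory on a compact interval \emph{admissible} if $s$ is piecewise smooth and bounded between positive constants, and $\inf\rho>0$.

\medskip
\noindent\textbf{Lemma 1.} \emph{An admissible trajectory that starts in $\mathcal C$ ends in $\mathcal C$.}

\noindent\emph{Proof.} Choose $x'\in\mathcal A$ near the initial state. Continue the solution ending at $x'$ with the given function $s$. Replace each jump of $s$, including the one at $x'$, by a smooth interpolation over a short interval. By (\ref{mono}), a value of $s$ between two values with $\rho>0$ also has $\rho>0$. Hence, for $x'$ close enough and the intervals short enough, we obtain a smooth solution with $\rho>0$. By continuous dependence, its final state is as close as we wish to the given one. $\square$

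\subsection{Thin layers}

Consider a state $(y,0,v)$ with $K=K_0>\max(P,0)$. Put $\nu=1/n_0$ if $v<0$ and $\nu=0$ if $v>0$. We introduce a small parameter $\epsilon$ and write
\begin{equation}
|\psi|=\epsilon u,\qquad dl=\epsilon\,d\theta,\qquad w=\frac{du}{d\theta},\qquad K=\tfrac34w^2 .
\end{equation}
We use two types of motion. In both, $dy/d\theta=O(\epsilon)$.

In a \emph{coast}, $s$ is constant. Then (\ref{alg}) gives $R=O(\epsilon)$, and $U$ tends to a constant $U_0>0$ of our choice. The limit $\epsilon\to0$ is
\begin{equation}
\frac{dw}{d\theta}=0,\qquad \rho=K-P-U_0 .
\end{equation}

In a \emph{bounce}, $u$ stays away from zero and $R=-\mathrm{sgn}(\psi)\Lambda/\epsilon$ with a constant $\Lambda>0$. Then (\ref{alg}) determines a positive $s$ and gives $nU=(1-\Phi)R/2\Phi^2\to\Lambda u/2$. Since $1/n\to\nu$, the limit is
\begin{equation}
\frac{dw}{d\theta}=-\frac\Lambda3,\qquad U=\tfrac12\nu\Lambda u,\qquad \rho=K-P+\tfrac12(1-\nu)\Lambda u .
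\end{equation}
In this motion $K+\Lambda u/2$ is constant.

Now choose $K_1>\max(P,0)$, $d>0$ and $0<U_0<\min(K_0,K_1)-P$. A \emph{layer} consists of four steps of the limiting motion:
\begin{enumerate}
\item a coast from $u=0$ to $u=1$;
\item a bounce with $\Lambda=2K_0/d$, which comes to rest at $u=1+d$;
\item a bounce with $\Lambda=2K_1/d$, which returns to $u=1$ with $K=K_1$;
\item a coast back to $u=0$.
\end{enumerate}
On the coasts $\rho>0$. On each bounce $\rho$ is affine in $u$ and positive at $u=1$. At $u=1+d$ it is positive provided that
\begin{equation}
(1-\nu)\left(1+\frac1d\right)K_i>P,\qquad i=0,1 . \label{adm}
\end{equation}
This holds for all small $d$, and for every $d$ if $\nu=0$.

For $\epsilon>0$ we switch at the same values of $\theta$ as in the limit, and end the last coast at $\psi=0$. On each step the equations converge uniformly to their limits, and the final zero of $u$ is simple. So under (\ref{adm}) the layer is an admissible trajectory for small $\epsilon$.

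As $\epsilon\to0$, a layer leaves $y$ unchanged, reverses the sign of $v$ and replaces $K_0$ by $K_1$. Applying Lemma 1 to one or two layers, we conclude the following. If $(y,0,v)\in\mathcal C$ for one $v$ with $K>\max(P,0)$, then this holds for all such $v$. We denote the set of these $y$ by $\mathcal G$. It is closed in $\{r>0,B>0\}$, because $\mathcal C$ is closed.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $P(y)<0$, and let $x_j\to(y,0,0)$ be states with $\psi_j\ne0$. For large $j$ there are admissible trajectories from a state $x_j^-$ to $x_j$ and from $x_j$ to a state $x_j^+$. Here $x_j^\pm=(y_j^\pm,0,v_j^\pm)$, $y_j^\pm\to y$, and $|v_j^\pm|$ tends to a positive constant.}

\noindent\emph{Proof.} Put $\epsilon=|\psi_j|/2$. Then $x_j$ has $u=2$ and $w\to0$, which is the turning point of a layer with $d=1$ and any fixed $K_0=K_1>0$. Condition (\ref{adm}) holds since $P<0$. Follow the layer backward and forward from $x_j$. $\square$
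\medskip

We next compute the first order change of $y$ across a layer with $K_1=K_0$. If $w_0$ is the initial value of $w$, the coasts last $2/w_0$ and the bounces last $4d/w_0$ in $\theta$. On the bounces the mean of $K$ is $K_0/3$ and the mean of $u$ is $1+2d/3$. The means over the whole layer are therefore
\begin{equation}
\bar K=\frac{1+2d/3}{1+2d}\,K_0,\qquad \bar U=\frac{U_0}{1+2d}+2\nu\bar K . \label{means}
\end{equation}
Let $\lambda=O(\epsilon)$ be the thickness of the layer. By (\ref{B}) and (\ref{S}), the layer takes $y\in\mathcal G$ to a point $y+\lambda X+o(\lambda)$ of $\mathcal G$, where
\begin{equation}
X=\left(B,\ \frac{1-S^2}{r}-2r(\bar K-P-\bar U),\ \frac{B(S-B)}r-r\bar K\right). \label{X}
\end{equation}
Thus $X$ belongs to the tangent cone
\begin{equation}
T(y)=\Big\{X:\ \liminf_{\lambda\to0^+}\lambda^{-1}\,\mathrm{dist}(y+\lambda X,\mathcal G)=0\Big\}.
\end{equation}
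This is a closed cone, so it also contains the following two limits.

First take $\nu=1/n_0$, $d\to0$ and $U_0\to K_0-P$. Then $\bar K\to K_0$ and $\bar K-P-\bar U\to-2K_0/n_0$. Dividing $X$ by $rK_0$ and letting $K_0\to\infty$, we obtain
\begin{equation}
X_1=(0,\gamma,-1),\qquad \gamma=\frac4{n_0}.
\end{equation}
Second, if $P>0$, take $\nu=0$ and $d\to\infty$, and then $K_0\to P$. This gives
\begin{equation}
X_2=\text{the vector (\ref{X}) with }\bar K=P/3,\ \bar U=0 .
\end{equation}

We now use Nagumo's theorem \cite{Nagumo,Aubin}. Let a set be relatively closed in an open domain of Euclidean space, and let a locally Lipschitz vector field lie in its tangent cone at each of its points. Then an integral curve that starts in the set remains in it, as long as the curve stays in the domain. Consequently $\mathcal G$ is invariant under the forward flow of $X_1$ while $B>0$, and under that of $X_2$ while $B>0$ and $P>0$.

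\subsection{The interior}

A de Sitter core with density $\rho_c$ has $q=\psi=0$ and
\begin{equation}
B^2=1-\tfrac13\rho_cr^2,\qquad S=2B-\frac1B,\qquad P=-\rho_c . \label{dS}
\end{equation}
To leave it smoothly at $l=l_0$, we prescribe $\psi=-\exp[-1/(l-l_0)]$ for $l>l_0$. We substitute $U=(1-\Phi)W/(2\Phi^2W_R)$ from (\ref{alg}) into (\ref{v}) and regard the result as an equation for $R$. At $l_0$ it reads $R=4\rho_c$, where $W_R>0$. The implicit function theorem gives a smooth solution $R(l,y)$ nearby, and (\ref{B}), (\ref{S}) then determine $y(l)$.

By (\ref{alg}), $q^2$ equals $\exp[-1/(l-l_0)]$ times a smooth positive function, so $q$ is smooth. Also $\rho$ is close to $\rho_c>0$. We thus obtain states in $\mathcal A$ with $\psi\ne0$ that converge to the de Sitter state. Lemmas 1 and 2 and the closedness of $\mathcal G$ give
\begin{equation}
(r,\,2B-1/B,\,B)\in\mathcal G\qquad\text{for all }r>0,\quad 0<B\le1 . \label{core}
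\end{equation}

By (\ref{RN}), the exterior has $SB-2B^2+1=3M/r-2Q^2/r^2$ and $r^2P=-Q^2/r^2$. Hence the conditions (\ref{cond}) place the surface values of $y$ in the open set
\begin{equation}
\mathcal T=\left\{r>0,\ B>0,\ \ 2B-\frac1B<S<\frac{1+B^2}{2B}\right\}.
\end{equation}
Note that $B<1$ in $\mathcal T$. We show that
\begin{equation}
\mathcal T\subset\mathcal G . \label{TG}
\end{equation}
The flow of $X_1$ lowers $B$ while keeping $r$ and $I=S+\gamma B$ fixed. So, given $y_*\in\mathcal T$, it suffices to find a point of $\mathcal G$ with $r=r_*$, $I=I_*$ and $B>B_*$.

\emph{Case $I_*\le1+\gamma$.} Along (\ref{core}), $I=(2+\gamma)B-1/B$ increases with $B$. It is smaller than $I_*$ at $B=B_*$ and equals $1+\gamma$ at $B=1$. The required point therefore lies on (\ref{core}).

\emph{Case $I_*>1+\gamma$.} Start from $(r_0,1,1)\in\mathcal G$ and follow $X_1$ to $(r_0,1+\gamma\sigma,1-\sigma)$, where $\sigma>0$ is small enough that $1-\sigma>B_*$. Define
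\begin{equation}
\mu=B^2,\qquad \Pi=r^2P,\qquad \xi=3\mu-1-\Pi .
\end{equation}
At this point
\begin{equation}
I=1+\gamma,\qquad \Pi=2\gamma\sigma-(1+2\gamma)\sigma^2,\qquad \xi=2(1-\sigma)\left[1-(2+\gamma)\sigma\right].
\end{equation}
For small $\sigma$ we have $\Pi>0$ and $0<\xi<2$, so we may follow $X_2$. In the variable $\tau=\ln(r/r_0)$, its flow is
\begin{equation}
\frac{d\mu}{d\tau}=\frac{2-\xi}3,\qquad \frac{d\Pi}{d\tau}=\frac{\Pi\xi}{3\mu},\qquad \frac{d\xi}{d\tau}=2-\xi-\frac{\Pi\xi}{3\mu}. \label{flow}
\end{equation}
The last derivative is positive at $\xi=0$ and negative at $\xi=2$. Hence $\xi$ stays in $(0,2)$, and both $\mu$ and $\Pi$ increase. The solution exists for all $\tau\ge0$, because $d\mu/d\tau<2/3$ and $\Pi<3\mu$.

If $\mu$ were bounded, the solution would converge to an equilibrium with $\Pi>0$. This would require both $\xi=2$ and $\xi=0$. Therefore $\mu\to\infty$. Since $S=(\Pi+\mu+1)/2B>0$, also $I\to\infty$. So $I=I_*$ at some $\tau_*$, and there $B>B_*$. Neither (\ref{flow}) nor its initial data depend on $r_0$, so we can choose $r_0=r_*e^{-\tau_*}$. This proves (\ref{TG}).

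\subsection{Matching at the surface}

So far the surface state $x_b=(y_b,0,0)$ has only been approached. We now match to the exterior exactly.

At $x_b$ the value $s=Q^2$ gives $\rho=0$. By (\ref{mono}), near $x_b$ we may prescribe $\rho(r)$ instead of $s$, and $s$ is then a smooth positive function of $x$ and $\rho$. We integrate inward from $x_b$ to a nearby radius $r_1<r_b$. The choice $\rho=0$ gives the Reissner-Nordstr\"om solution.

Write $B^2=1-2m/r$, and use a prime for $d/dr$. Equations (\ref{P})--(\ref{S}) give
\begin{equation}
m'=r^2K-\tfrac12r^2P,\qquad (r^4P)'=-4r^3V-2r^3K\,\frac{S-B}B .
\end{equation}
To first order about (\ref{RN}) we have $\delta K=0$ and $\delta V=\delta\rho$. Equation (\ref{alg}) gives $\delta R=-cr^4\delta\psi$ with $c=1/[2Q^2W_{RR}(0)]$. Thus
\begin{equation}
\delta m'=-\tfrac12r^2\delta P,\qquad (r^4\delta P)'=-4r^3\delta\rho,\qquad \frac3{r^2}\left(r^2h\,\delta\psi'\right)'+cr^4\delta\psi=-4\,\delta\rho . \label{lin}
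\end{equation}
Let $\chi_1,\chi_2$ be independent solutions of the homogeneous form of the last equation. The perturbations vanish at $r_b$. By direct integration and Green's identity, $(\delta m,\delta P,\delta\psi,\delta\psi')$ at $r_1$ is an invertible linear function of the four integrals
\begin{equation}
\int_{r_1}^{r_b}\chi\,\delta\rho\;r^2dr,\qquad \chi\in\{1,\,r,\,\chi_1,\,\chi_2\}.
\end{equation}
These four functions are linearly independent. Indeed, $c_0+c_1r$ solves the homogeneous equation only if $6c_1(r-M)+cr^6(c_0+c_1r)\equiv0$, which forces $c_0=c_1=0$. Hence there are smooth functions $\varphi_1,\dots,\varphi_4$, compactly supported in $(r_1,r_b)$, that produce four independent changes of the state at $r_1$.

Let $\varphi_0$ be smooth, positive for $r<r_b$ and zero for $r\ge r_b$. We take
\begin{equation}
\rho=a_0\varphi_0+\sum_{i=1}^4a_i\varphi_i . \label{family}
\end{equation}
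Fix a small $a_0>0$. For $a_1,\dots,a_4$ near zero, $\rho$ is positive for $r<r_b$, and the map from these four numbers to the state at $r_1$ is a local diffeomorphism. Continuing the solutions slightly below $r_1$, we obtain an open set $\mathcal O$ of states with $r<r_1$. From each state in $\mathcal O$, a member of (\ref{family}) leads smoothly to the exact exterior. The set $\mathcal O$ can be chosen in any neighborhood of $x_b$.

Take such sets $\mathcal O_j$ shrinking to $x_b$, and states $x_j\in\mathcal O_j$ with $\psi_j\ne0$. For large $j$, the state $x_j^-$ of Lemma 2 has $y_j^-\in\mathcal T$ and $K>0>P$. By (\ref{TG}) it lies in $\mathcal C$, and by Lemma 1 so does $x_j$. Since $\mathcal O_j$ is open, it contains a state of $\mathcal A$.

We continue the solution that ends at this state. Over a short interval we interpolate smoothly from its function $s$ to the one that gives $\rho=a_0\varphi_0$. By (\ref{mono}) the density remains positive, and for a short enough interval the state remains in $\mathcal O_j$. We then follow the member of (\ref{family}) through this state. All members have $\rho=a_0\varphi_0$ for $r\le r_1$, so the resulting solution is smooth. The lapse is positive, being the exponential of $\int(S-B)\,dl/r$, and we normalize it at infinity. The sign of $q$ is free.

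Together with Result 1, this completes the proof of our main statement.

\medskip
\noindent\textbf{Result 2.} \emph{Fix a coupling that satisfies (\ref{hyp}), for instance (\ref{example}). A horizonless exterior $(M,Q,r_b)$ is the exterior of a gravastar if and only if $Q\ne0$ and $3Mr_b>2Q^2$. The gravastar can be chosen with an exact de Sitter core, with $\rho>0$ everywhere inside its surface, and with $|\ln\Phi|<\eta$ for any given $\eta>0$.}
\medskip

For $0<|Q|\le M$, every radius $r_b>M+\sqrt{M^2-Q^2}$ satisfies (\ref{cond}). So for each such mass and charge the redshift takes every value in $(0,\infty)$.

\subsection{Other couplings}

The same proof gives two further statements.

First, replace the last condition in (\ref{hyp}) by a finite limit greater than one. Then only the vector $X_2$ is lost, and every horizonless exterior with (\ref{cond}) and $I\le1+\gamma$ at the surface still occurs. In $\mathcal T$ we have $I<(1+B^2)/2B+\gamma B$, and the right side is at most $1+\gamma$ for $1/(1+2\gamma)\le B\le1$. Hence all horizonless exteriors with (\ref{cond}) and $z\le8/n_0$ occur. For the simple coupling $Y=1/(1+\ell^4R^2)$, this gives every redshift $0<z\le4$ at every $0<|Q|\le M$.

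Second, the existence part of Result 2 survives if $W_{RR}>0$ is weakened to $W_{RR}(0)\ne0$, provided that $R$, $q$ and $\rho$ may jump on finitely many spheres. The state $x$ remains continuous, so the metric and $\Phi$ have Lipschitz first derivatives. These spheres may carry charge, but they carry no surface stress-energy. The proof changes as follows.
\begin{itemize}
\item In the coasts and near the surface we take the root $R$ of (\ref{alg}) close to zero. The bounces are unchanged.
\item All interpolations are omitted, and Lemma 1 follows from continuous dependence on each piece.
\item We leave the core by switching to a constant $s<\rho_cr^4$. Then $\rho>0$ and $\dot v=-4\rho/3<0$, so $\psi$ becomes nonzero, as Lemma 2 requires.
\end{itemize}
An example is $W=(\ell^2R+e^{-\ell^2R})^2-2\ell^4R^2e^{-\ell^4R^2}$, which is positive and has $W_{RR}(0)<0$. By (\ref{lin}), its scalar mode has the positive mass squared $-cr^4/3$ in the whole exterior.

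\section{Conclusion}

We have found all Reissner-Nordstr\"om exteriors of smooth $p=-\rho$ gravastars for a class of fixed $Y(R)F^2$ theories. They are exactly the horizonless ones with $Q\ne0$ and $3Mr_b>2Q^2$, and no coupling allows any others. In contrast to the two families of \cite{SertAdak}, the same Lagrangian holds inside and outside every star, all fields are smooth at the surface, and the mass, charge and radius can be prescribed independently.

For ordinary fluid stars the redshift is limited by $z<2$ \cite{Buchdahl}. The charged bound of Andr\'easson \cite{Andreasson}, which assumes non-negative radial pressure, permits large redshifts only near extremality. For the gravastars found here the redshift is unbounded even when $|Q|/M$ is arbitrarily small. The mechanism is the negative term $\frac12(\Phi-1)R$ in (\ref{V}), which stays finite in the layers although $\Phi$ is close to one.

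The construction has limitations. It gives no closed form, and it uses thin layers whose curvature is finite in each star but has no uniform bound. We also make no claim of stability. For convex $W$, the scalar mode in (\ref{lin}) is tachyonic, as in the instability of Dolgov and Kawasaki \cite{Dolgov}. The last example above removes this from the exterior. However, if $W_{RR}\le0$ over the whole curvature range of a star, then $RY_R\ge0$ there, and Result 1 gives $|Q|>M$. Every gravastar with $|Q|\le M$ must therefore reach curvatures where $W_{RR}>0$. Whether such a region can be confined tightly enough for the star to be stable remains open.

\end{document}
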